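\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bt}{b^{(2)}}

\title{The Singer conjecture for Gromov--Thurston\\ branched covers via doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
    We give a short proof of the Singer conjecture for Gromov--Thurston branched covers, with no restriction on the degree of the cover or on the fundamental group of the base.
\end{abstract}

\section{Introduction}
According to the Singer conjecture, a closed aspherical $n$-manifold can have a non-zero $L^2$-Betti number only in degree $n/2$.
Gromov \cite[p.~152]{gromov} raised the possibility of a counterexample among odd dimensional branched covers of hyperbolic manifolds, such as those he built with Thurston in \cite{gt}.
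For these, the pinching estimates of Donnelly and Xavier \cite{dx} do not reach the two middle degrees.
Avramidi, Okun and Schreve \cite{aos} proved the conjecture when the base has virtually special fundamental group and the degree of the cover avoids finitely many primes.
Their proof combines homology with skew field coefficients, its approximation by finite covers, a non-commutative Alexander polynomial argument, and Giralt's theorem \cite{giralt} that specialness passes to the branched cover.
(The prime power case of their method is developed further in \cite{aos26}.)
In this paper we replace all of these by a Mayer--Vietoris argument, which compares the branched cover with two closed hyperbolic manifolds: the doubles of the two halves of the base.

\subsection*{Gromov--Thurston branched covers}
We keep the notation of \cite{aos}.
The base $M$ is a closed, connected, orientable hyperbolic $n$-manifold, and $V=V_1\cap V_2$ is the transverse intersection of two totally geodesic hypersurfaces, which need not be connected.
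Both hypersurfaces are separating: $V_1$ cuts $M$ into compact manifolds $M^+$ and $M^-$ with boundary $V_1$, and likewise for $V_2$.
In particular, $V$ cuts $V_1$ in two, and we have
\[
M=M^+\cup_{V_1}M^-,\qquad V_1=V_1^+\cup_V V_1^-.
\]
Counting intersections with $V_1^+$ defines a homomorphism $\phi:\pi_1(M-V)\to\mathbb Z$, whose reduction mod $d$ determines a cyclic cover of $M-V$.
Putting $V$ back gives a closed orientable manifold $\widehat M$, the \emph{$d$-fold cyclic branched cover} of $M$.
We may assume $V\neq\emptyset$, since otherwise $\widehat M$ is hyperbolic; then $\widehat M$ is connected.

\begin{theorem*}
    Let $V_1$ and $V_2$ be transverse, separating, totally geodesic hypersurfaces in a closed, orientable hyperbolic $n$-manifold $M$.
    For every $d\geq 1$, the $d$-fold cyclic cover $\widehat M$ branched over $V_1\cap V_2$ has
    \[
    \bt_k(\widehat M)=0\quad\text{for all } k\neq n/2.
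    \]
\end{theorem*}
\begin{remark}
    The main theorem of \cite{aos} has the same conclusion, for $\pi_1M$ virtually special and $d$ relatively prime to an integer $m=m(M,V_1,V_2)$.
    So that theorem holds with $m=1$, and without specialness.
    For even $n$ this was already shown in \cite[Section 3]{aos}.
\end{remark}
\begin{remark}
    We take the decomposition of $\widehat M$ into copies of $M^\pm$ from that even dimensional argument.
    Doubling is an established tool for the Singer conjecture, see \cite{do,os}.
    The idea behind Lemma~\ref{submodular}, which is to keep only those local solutions on a tree that come from global $L^2$ solutions and then count vertices minus edges, is modeled on Aomoto's index theorem \cite{aomoto} (see also \cite{bgm}) and on Salez's formula for spectral atoms of trees \cite{salez}.
\end{remark}

\section{Restrictions of \texorpdfstring{$L^2$}{L2}-cohomology classes}\label{restrictions}
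In this section we assign to each subcomplex $A$ of a finite complex $N$ a number $\rho(A)$, which measures how much of the $L^2$-cohomology of $A$ comes from $N$.
We prove two inequalities for $\rho$, one for unions and one for doubles.

\subsection*{Setup}
Let $N$ be a finite connected CW complex with fundamental group $G$ and universal cover $\widetilde N$.
For a subcomplex $A\subset N$, write $\widetilde A$ for its full preimage in $\widetilde N$, and call the components of $\widetilde A$ the \emph{lifts} of $A$.
Say that $A$ is \emph{injective} if each of its components is $\pi_1$-injective in $N$, or equivalently, if its lifts are simply connected.

Throughout, $H^*$ is reduced cellular $L^2$-cohomology and $\bigoplus$ is the Hilbert direct sum.
Thus $H^j(\widetilde A)=\bigoplus_S H^j(S)$, where $S$ runs over the lifts of $A$.
The $L^2$-Betti numbers $\bt_j$ of a complex always refer to its own universal cover, and are summed over components.
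We need three basic facts.
\begin{itemize}
    \item \textbf{Dimension} \cite[Theorem 1.12]{luck}\textbf{:}
    A bounded equivariant map $f:E\to F$ of Hilbert $G$-modules has $\dim_GE=\dim_G\ker f+\dim_G\overline{\operatorname{im}f}$.
    Only the zero module has dimension zero.
    \item \textbf{Induction} \cite[Lemma 1.24]{luck}\textbf{:}
    If $E_S\subset H^j(S)$ is a $G$-invariant family of closed subspaces, indexed by the lifts of $A$, then
    \[
    \dim_G\bigoplus_S E_S=\sum \dim_{G_S}E_S.
    \]
    The sum on the right has one lift $S$ for each component of $A$, and $G_S$ is the stabilizer of $S$, i.e.\ its deck group over that component.
    In particular, $\dim_GH^j(\widetilde A)=\bt_j(A)$ when $A$ is injective.
    \item \textbf{Mayer--Vietoris} \cite[Theorem 1.21]{luck}\textbf{:}
    For subcomplexes $A$ and $B$, the sequence
    \begin{equation}\label{mv}
        H^{j-1}(\widetilde A\cap\widetilde B)\to H^j(\widetilde A\cup\widetilde B)\xrightarrow{\alpha}H^j(\widetilde A)\oplus H^j(\widetilde B)\xrightarrow{\beta}H^j(\widetilde A\cap\widetilde B)
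    \end{equation}
    is weakly exact: each kernel is the closure of the preceding image.
    Here $\alpha$ is restriction and $\beta$ is the difference of the restrictions.
\end{itemize}

\subsection*{The dual forest}
The \emph{dual graph} of a pair of subcomplexes $A,B$ has a vertex for each lift of $A$ and a vertex for each lift of $B$.
Each lift of $A\cap B$ gives an edge, which joins the lifts of $A$ and $B$ containing it.
The following is standard.

\begin{lemma}\label{forest}
    If $A\cup B$ is injective, then the dual graph is a forest.
    If $A\cap B$ is injective as well, then so are $A$ and $B$.
\end{lemma}
\begin{proof}
    Up to homotopy, a lift $X$ of $A\cup B$ is a graph of spaces over a component $T$ of the dual graph.
    By van Kampen's theorem, $\pi_1X$ surjects onto $\pi_1T$, and if the edge spaces are simply connected, then the fundamental group of each vertex space is a free factor of $\pi_1X$.
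    But $\pi_1X$ is trivial.
\end{proof}

\subsection*{Restricted classes}
Fix a degree $k$.
For a lift $S$ of $A$, let $R(S)$ be the closure of the image of the restriction map $H^k(\widetilde N)\to H^k(S)$.
These subspaces form a $G$-invariant family, and we put
\[
R(A)=\bigoplus_S R(S)\subset H^k(\widetilde A),\qquad \rho(A)=\dim_G R(A).
\]
In other words, $R(A)$ is the closed span of the classes $x|_S$, where $x\in H^k(\widetilde N)$ is restricted to a single lift $S$ and extended by zero to the other lifts.
This description shows that restriction maps $R(A)$ into $R(B)$ whenever $B\subset A$.
Note also that $\rho(\emptyset)=0$ and $\rho(N)=\bt_k(N)$.

\begin{lemma}\label{submodular}
    Suppose $A\cup B$ and $A\cap B$ are injective and $\bt_{k-1}(A\cap B)=0$.
    Then
    \[
    \rho(A\cup B)+\rho(A\cap B)\leq\rho(A)+\rho(B).
    \]
\end{lemma}
\begin{proof}
    For $j=k$ the first term of \eqref{mv} vanishes, so we get maps
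    \[
    R(A\cup B)\xrightarrow{\alpha}R(A)\oplus R(B)\xrightarrow{\beta}R(A\cap B)
    \]
    with $\alpha$ one-to-one and $\beta\alpha=0$.
    It suffices to show that this $\beta$ has dense image.
    We check that the image contains $x|_e$ for every $x\in H^k(\widetilde N)$ and every lift $e$ of $A\cap B$.

    Delete the edge $e$ from the dual forest, and let $T$ be the resulting component that contains the $A$-endpoint of $e$.
    Then $e$ is the only edge of the forest with exactly one endpoint in $T$.
    Define $(a,b)$ to be $x|_S$ on each lift $S$ of $A$ or $B$ that is a vertex of $T$, and zero on all other lifts.
    It is obtained from $(x|_{\widetilde A},x|_{\widetilde B})$ by discarding coordinates, so it is square summable and lies in $R(A)\oplus R(B)$.
    On an edge with both endpoints in $T$ the two terms of $\beta(a,b)$ cancel, and on an edge with no endpoint in $T$ both are zero.
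    Hence $\beta(a,b)=x|_e$.
\end{proof}

\subsection*{Doubles}
The second inequality comes from placing the same subspaces on both halves of a double.

\begin{lemma}\label{double}
    If $Z\subset C$ are injective subcomplexes of $N$, then
    \[
    2\rho(C)-\rho(Z)\leq\bt_k(C\cup_ZC).
    \]
\end{lemma}
\begin{proof}
    All terms are additive over the components of $C$, so assume $C$ is connected.
    If $Z$ is empty, the claim is just $\rho(C)\leq\bt_k(C)$.
    Otherwise, $D=C\cup_ZC$ is connected; let $\widetilde D$ be its universal cover.
    Composing with the folding map $D\to C\subset N$ shows that $Z$ and both copies of $C$ are injective in $D$.
    So a lift $S'\subset\widetilde D$ of any of the three is a universal cover of $C$ or of a component of $Z$, and there is an isomorphism of covers $f:S'\to S$ onto a lift $S\subset\widetilde N$.
    Set $R(S')=f^*R(S)$.
    Any isomorphism of covers between two lifts in $\widetilde N$ is the restriction of an element of $G$, so $R(S')$ does not depend on the choice of $S$ and $f$.

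    In particular, the family $R(S')$ is $\pi_1D$-invariant.
    Summing it over the lifts of the first copy of $C$, of the second copy, and of $Z$ gives Hilbert $\pi_1D$-modules $R_1$, $R_2$ and $R_Z$.
    By the induction formula, their dimensions are $\rho(C)$, $\rho(C)$ and $\rho(Z)$.
    A choice of $f$ on a lift of $C$ restricts to a choice of $f$ on each lift of $Z$ inside it, so the Mayer--Vietoris map $\beta$ of $D$ sends $R_1\oplus R_2$ into $R_Z$.
    Therefore
    \[
    2\rho(C)-\rho(Z)\leq\dim_{\pi_1D}\ker\beta\leq\bt_k(D),
    \]
    where the last step holds because $H^k(\widetilde D)$ has dense image in $\ker\beta$.
\end{proof}

\section{Proof for branched covers of any degree}\label{mainproof}
The plan is to assemble $\widehat M$ from its pieces twice, in opposite orders, and to add the two bounds that Lemma~\ref{submodular} provides.
Lemma~\ref{double} will show that the sum is at most zero.

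By Poincar\'e duality, $\bt_k(\widehat M)=\bt_{n-k}(\widehat M)$ \cite[Theorem 1.35(3)]{luck}, so we fix $k<n/2$ and apply Section~\ref{restrictions} to $N=\widehat M$.
Dodziuk \cite{dodziuk} showed that a closed hyperbolic $q$-manifold has $\bt_j=0$ for $j\neq q/2$ (this is also true for points and circles).
Since $k-1<(n-2)/2$, we get
\begin{equation}\label{walls}
    \bt_{k-1}(V)=\bt_{k-1}(V_1)=0.
\end{equation}
Since $M^\pm$ has totally geodesic boundary, its double $DM^\pm=M^\pm\cup_{V_1}M^\pm$ is a closed hyperbolic $n$-manifold, and we also get
\begin{equation}\label{doubles}
    \bt_k(DM^+)=\bt_k(DM^-)=0.
\end{equation}

\subsection*{Chambers}
Triangulate $M$ so that $M^\pm$ and $V$ are subcomplexes, lift the triangulation to $\widehat M$, and identify $V$ with its preimage.
Loops in $M^\pm-V$ can be pushed off $V_1$, so $\phi$ vanishes on them, and the preimage of $M^\pm-V$ is a disjoint union of $d$ copies of it.
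Adding $V$ to each copy gives subcomplexes $C_1,\dots,C_{2d}$, numbered in any order, each of which projects homeomorphically to $M^+$ or $M^-$.
We call them \emph{chambers}.
A point of $\widehat M$ lies in one chamber if it is over $M-V_1$, in two if it is over $V_1-V$, and in all of them if it is in $V$.
Hence the subcomplexes
\[
P_i=C_i\cap\bigcup_{j<i}C_j\qquad\text{and}\qquad Q_i=C_i\cap\bigcup_{j>i}C_j
\]
have union $\partial C_i$, and their intersection is $V$ (for $1<i<2d$) or empty.

Both $\partial C_i$ and $V$ are injective in $\widehat M$, because they project homeomorphically to the totally geodesic, hence injective, submanifolds $V_1$ and $V$ of $M$.
So Lemma~\ref{forest} shows that $P_i$ and $Q_i$ are injective, and then \eqref{mv} and \eqref{walls} give
\begin{equation}\label{halfwalls}
    \bt_{k-1}(P_i)=\bt_{k-1}(Q_i)=0.
\end{equation}
By \eqref{walls}, Lemma~\ref{submodular} also applies to the pair $P_i,Q_i$, and gives
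\begin{equation}\label{boundary}
    \rho(\partial C_i)\leq\rho(P_i)+\rho(Q_i).
\end{equation}

\subsection*{Adding the chambers one at a time}
Let $Y_i=C_1\cup\dots\cup C_i$, with $Y_0=\emptyset$, so that $Y_{i-1}\cap C_i=P_i$.
If $Y_i$ is injective, then so are $Y_{i-1}$ and $C_i$, by Lemma~\ref{forest}.
Descending from $Y_{2d}=\widehat M$, we see that all $Y_i$ and $C_i$ are injective.
Now \eqref{halfwalls} and Lemma~\ref{submodular} give $\rho(Y_i)-\rho(Y_{i-1})\leq\rho(C_i)-\rho(P_i)$, and summing over $i$ yields
\begin{equation}\label{forward}
    \bt_k(\widehat M)\leq\sum_{i=1}^{2d}\bigl(\rho(C_i)-\rho(P_i)\bigr).
\end{equation}
Reversing the order of the chambers exchanges the roles of $P_i$ and $Q_i$, so also
\begin{equation}\label{backward}
    \bt_k(\widehat M)\leq\sum_{i=1}^{2d}\bigl(\rho(C_i)-\rho(Q_i)\bigr).
\end{equation}

\subsection*{$L^2$-Betti numbers of $\widehat M$}
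Add \eqref{forward} and \eqref{backward}, and then use \eqref{boundary} and Lemma~\ref{double}:
\begin{equation}\label{final}
    2\bt_k(\widehat M)\leq\sum_{i=1}^{2d}\bigl(2\rho(C_i)-\rho(\partial C_i)\bigr)\leq d\bigl(\bt_k(DM^+)+\bt_k(DM^-)\bigr).
\end{equation}
The right side is zero by \eqref{doubles}, and the theorem is proved. \qed

\section{Remarks}
\subsection*{Why restrict the classes}
With $\bt_k$ in place of $\rho$, the sequence \eqref{mv} gives the reverse of the inequality in Lemma~\ref{submodular}.
The defect is the dimension of the cokernel of $\beta$.
For even $n$ and $k<n/2$ there is no defect in the gluings above, because $\bt_k(V_1)=\bt_k(V_1^\pm)=0$.
For $n=2k+1$ the hypersurface $V_1$ has $L^2$-cohomology in degree $k$, and it is the passage to restricted classes that removes the cokernel.

\subsection*{Other base manifolds}
Inequality \eqref{final} does not use the hyperbolic metric: it holds whenever $V_1$ and $V$ are injective in $M$ and satisfy \eqref{walls}.
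For $d=1$ it bounds $\bt_k(M^+\cup_{V_1}M^-)$ by the average over the two doubles, in analogy with the topological Cauchy--Schwarz inequality of Calegari, Freedman and Walker \cite{cfw}.
The condition on $V$ in \eqref{walls} cannot be dropped.
If $M$ is a hyperbolic surface and $k=1$, then the Riemann--Hurwitz formula shows that the left side of \eqref{final} exceeds the right side by $2(d-1)\lvert V\rvert$.

\end{document}
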